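# Inference with Few Units: Finite-Sample Validity of a Dyadic-Robust $t$-Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies inference in the linear model with dyadic data when the number of units may be small. We show that Student's test on $q$ independent normal estimates with unequal variances keeps its level when it is averaged over arbitrarily dependent ways of forming those estimates. This extends the Bakirov–Székely and Ibragimov–Müller theory to overlapping clusters. It yields a closed-form confidence interval around the OLS estimator that is valid in finite samples, for every configuration of dyads and every normal error distribution with dyadic dependence. In dense configurations the same interval is asymptotically valid without normality, whatever the growth rate of the variance. Finally, we show that a fixed enlargement of the dyadic-robust variance makes normal critical values valid in finite samples at every level below $0.083$, and that no such enlargement exists at levels above $0.084$.

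**Keywords:** Dyadic Data, Few Clusters, $t$-Test, Subsampling, Degrees of Freedom.

**JEL classification codes:** C12, C21.

## 1 Introduction

Robust standard errors are justified by letting the number of independent pieces of the data grow, and in many applications that number is small. For disjoint clusters the problem has a well-known solution. Bakirov and Székely (2006) proved that Student's test remains valid at conventional levels for independent normal observations with unequal variances, and Ibragimov and Müller (2010) applied this to cluster-level estimates.

We consider dyadic data, in which each observation belongs to a pair of units and observations that share a unit may be correlated. Each unit defines a cluster, and these clusters overlap. Tabord-Meehan (2019) gave conditions under which the $t$-statistic based on the variance estimator of Fafchamps and Gubert (2007) and Aronow, Samii and Assenova (2015) is asymptotically normal. In his simulations, nominal 95% intervals cover at most 70% of the time with ten units, and a heuristic degrees of freedom correction repairs only part of the gap. He leaves two problems open. The first is inference with few units. The second is inference in dense configurations when the variance of the score grows slowly.

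One can always form $q$ disjoint groups of units, estimate the parameter within each, and apply Student's test. This discards all but about $1/q$ of the dyads, and the answer depends on the groups chosen. Averaging $p$-values over choices can double the level (Rüschendorf, 1982). We show that the $t$-test itself can be averaged over all choices with no change in the critical value (Theorem 3.1). This leads to an OLS interval that is valid in finite samples under normal errors (Theorem 3.2), and asymptotically valid in dense configurations without normality (Theorem 4.1). These results address the two open problems. Theorem 3.3 goes beyond grouping and removes the degrees of freedom correction altogether.

Most work since Tabord-Meehan (2019) is asymptotic in the number of units. Harrison and Jacho-Chávez (2026) allow heterogeneous convergence rates and study the jackknife. For two-way clustering, Menzel (2021) and Davezies, D'Haultfœuille and Guyonvarch (2025) treat non-Gaussian limits, and Hounyo, Lin, Song and Wang (2026) use random matchings to retain a Gaussian limit. Guo, Toulis and Wang (2026) obtain finite-sample tests without normality, but require the errors to be exchangeable or invariant to row and column sign changes. Hansen (2025) bounds the jackknife $t$-ratio by the Cauchy distribution for disjoint clusters and normal errors. To our knowledge, no earlier full-sample test has a Student or normal bound under an unrestricted dyadic covariance matrix. Our proofs borrow from Bakirov and Székely (2006) and Müller and Watson (2022) the idea of comparing tests through the eigenvalues of a quadratic form. Müller and Watson mix covariance matrices for a fixed test, whereas we mix tests.

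Section 2 describes the model and the variance estimator. Section 3 contains the finite-sample results, and Section 4 studies large samples and the choice of $q$. Section 5 concludes. Proofs are in the appendix.

## 2 Setup of the Model and the Variance Estimator

### 2.1 The Model

There are $G\ge4$ units and $N$ dyads. Dyad $n$ consists of the pair of units $\psi(n)$, and any set of pairs may be observed. The model is
$$y_n=\beta'x_n+u_n ,$$
where the $N\times K$ regressor matrix $X$ has full column rank. We write $\hat\beta$ and $\hat u$ for the OLS estimator and residuals. The parameter of interest is $\beta_1$.

**Assumption 2.1.** Given $X$, $u\sim N(0,\Sigma)$, where $\Sigma_{nm}=0$ whenever $\psi(n)\cap\psi(m)=\emptyset$.

The matrix $\Sigma$ is otherwise unrestricted. It may be singular and may depend on $X$.

**Remark 2.1.** Normality plays the same role here as in Ibragimov and Müller (2010). Suppose that each $y_n$ is an average over $T$ periods or products, and that $\sqrt T u$ has a nonsingular normal limit with the zeros above. By the continuous mapping theorem, our coverage statements then hold as $T\to\infty$ with $G$ and $X$ fixed. Scale mixtures of normals are covered by conditioning on $\Sigma$.

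### 2.2 Failure of the Usual Standard Errors

Existing intervals do not control size under Assumption 2.1, however large $G$ is. Let $T_\nu$ denote a Student variable with $\nu$ degrees of freedom.

**Proposition 2.1.** *Let all pairs be observed and let $x_n=1$. Let $\mathrm{se}^2$ be either the positive part of the dyadic-robust variance estimator or the delete-one-unit jackknife variance. For every $G\ge4$ there is a $\Sigma$ satisfying Assumption 2.1 such that*
$$P(|\hat\beta-\beta|>w\cdot \mathrm{se})\ge P(|T_1|>\sqrt2\,w)\quad\text{for all }w>0 .$$

The bound exceeds $0.22$ at $w=1.96$. It exceeds $0.15$ with the degrees of freedom correction of Tabord-Meehan (2019).

### 2.3 The Variance Estimator

Fix an integer $q$ with $2\le q\le G/2$, and let $k=\lfloor G/q\rfloor$ and $N_0=\binom G2$. Let $Y=(Y_{gh})$ be an array of vectors indexed by unordered pairs, with $Y_{gh}=0$ for unobserved pairs. For a set $A$ of $k$ units, define
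$$S=\sum_{g<h}Y_{gh},\qquad S_g=\sum_{h\ne g}Y_{gh},\qquad \xi_A=\frac{N_0}{\binom k2}\sum_{\{g,h\}\subset A}Y_{gh}.$$
Let $E_A$ denote the average over all such sets, so that $E_A\xi_A=S$. We use
$$W(Y)=\frac1{q-1}E_A(\xi_A-S)(\xi_A-S)' .$$
This is a subsampling, or delete-$d$ jackknife, variance estimator (Shao and Wu, 1989; Politis and Romano, 1994). It can be computed without resampling.

**Proposition 2.2.** *Let $B=\sum_g(S_g-2S/G)(S_g-2S/G)'$ and $R=\sum_{g<h}Y_{gh}Y_{gh}'-SS'/N_0-B/(G-2)$. Then*
$$W(Y)=\frac{G-k}{k(q-1)}\cdot\frac{G(G-1)}{G-2}\left[\frac{B}{G-2}+\frac{G-k-1}{(k-1)(G-3)}\,R\right].$$

When $q$ and $k$ are large, $W\approx\sum S_gS_g'+q\sum Y_{gh}Y_{gh}'$. The dyadic-robust estimator has the same form with $-1$ in place of $q$.

For $w\in\mathbb R^N$, let $V(w)$ be $W$ applied to the array $(X'X)^{-1}x_nw_n$. Our variance estimator is $\hat V=V(\hat u)$.

## 3 Finite-Sample Properties

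Fix $\alpha\in(0,0.05]$, and let $t$ be the $1-\alpha/2$ quantile of $T_{q-1}$.

### 3.1 Averaging $t$-Tests

The first result does not refer to dyads. The index $\pi$ ranges over a finite set of ways of splitting the data, with fixed weights $p_\pi\ge0$ that sum to one.

**Theorem 3.1.** *Let $q\ge2$, and let the variables $\xi_{\pi j}$, $j=1,\dots,q$, be jointly normal with common mean $\mu$. Suppose that $\xi_{\pi1},\dots,\xi_{\pi q}$ are independent for each $\pi$. Define*
$$\bar\xi=\frac1q\sum_\pi p_\pi\sum_j\xi_{\pi j},\qquad \hat\sigma^2=\frac1{q(q-1)}\sum_\pi p_\pi\sum_j(\xi_{\pi j}-\bar\xi)^2 .$$
*Then $P(|\bar\xi-\mu|>t\hat\sigma)\le\alpha$.*

The variances, and the covariances across different splits, are arbitrary. The bound is attained by a single split with equal variances.

**Remark 3.1 (Group regressions).** Let $\xi_{\pi j}$ be the OLS estimate of $\beta_1$ from the dyads inside the $j$th of $q$ disjoint groups of units. The regressions may include unit fixed effects. Theorem 3.1 applies to any collection of splits, chosen at random or on the basis of $X$, in which every group identifies $\beta_1$.

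**Remark 3.2 (Two-way clustering).** Consider the mean of a complete normal $G\times H$ array, in which cells that share neither a row nor a column are uncorrelated. Let $q$ divide $G$ and $H$. Split the rows and the columns into $q$ equal groups, and let $\xi_{\pi j}$ be the mean of the $j$th diagonal block. Averaging over all splits gives the grand mean and
$$\hat\sigma^2=\frac{s_{\rm row}^2}{G}+\frac{s_{\rm col}^2}{H}+\frac{(q-1)s_{\rm res}^2}{GH}.$$
Here $s^2_{\rm row}$ and $s^2_{\rm col}$ are the sample variances of the row and column means, and $s^2_{\rm res}$ is the residual mean square of the two-way analysis of variance.

**Remark 3.3 (Serial dependence).** Consider an $m$-dependent normal series of length $n=q(l+m)$, with constant mean and arbitrary heteroskedasticity. Use $q$ blocks of length $l$ separated by gaps of length $m$, and average over circular shifts. Then $\bar\xi=\bar y$ and $\hat\sigma^2=\sum_i(\bar y_i-\bar y)^2/(n(q-1))$, where $\bar y_i$ is the mean of the circular block starting at $i$. This is a rescaled circular Bartlett estimator, and Theorem 3.1 makes it valid in finite samples.

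### 3.2 An Interval Around the OLS Estimator

Replacing errors by residuals requires a leverage adjustment. Define
$$\rho=\max_{d\ne0}\frac{\operatorname{tr}\big(X'X\,V(Xd)\big)}{d'X'Xd},\qquad \tilde t^{\,2}=\max\Big\{t^2,\frac{4(q-1)}{q-4}\Big\},\qquad \zeta=\tilde t\sqrt\rho ,$$
with $\zeta=0$ if $\rho=0$. The number $\rho$ is the largest eigenvalue of a $K\times K$ matrix that depends only on the design. It measures how unevenly the regressors are spread over units and pairs. If $\zeta<1$, let
$$\hat s^2=\frac1{1-\zeta}\left\{\hat V_{11}+\frac{\zeta}{1-\zeta}\,[(X'X)^{-1}]_{11}\operatorname{tr}(X'X\hat V)\right\},\qquad C_q=[\hat\beta_1-t\hat s,\ \hat\beta_1+t\hat s].$$
If $\zeta\ge1$, let $C_q=\mathbb R$.

**Theorem 3.2.** *Let Assumption 2.1 hold, and suppose that $q\ge5$ or $\rho=0$. Then $P(\beta_1\in C_q\mid X)\ge1-\alpha$.*

For the mean of a complete configuration, $\rho=0$. In that case $\hat\beta\pm t\hat V^{1/2}$ is valid for every $G\ge4$ and every $q$ between $2$ and $G/2$.

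**Remark 3.4.** In the dense configurations of Section 4, $\rho$ is of order $1/G$. With few units and uneven regressors, $\zeta$ can be large, and the interval of Remark 3.1 is then preferable. Directed dyads and panels are covered by letting $Y_{gh}$ be the sum of all scores on the pair $\{g,h\}$.

### 3.3 Normal Critical Values

Grouping forces a trade-off. A larger $q$ brings the critical value closer to the normal one, but puts more weight on $\sum Y_{gh}^2$. The next result shows that a bounded weight is enough.

**Theorem 3.3.** *Let $(Y_{gh})$ be a scalar, centered, jointly normal array on any configuration, with disjoint pairs uncorrelated. If $c>3$ and $a\ge200\,c^5/(c-3)^3$ is an integer, then*
$$P\Big(S^2>c\Big[\sum_gS_g^2+a\sum_{g<h}Y_{gh}^2\Big]\Big)\le P(\chi_1^2>c).\tag{1}$$
*If $0<c<3$, there is no finite $a$ for which (1) holds for all such arrays.*

The threshold $c=3$ corresponds to the level $0.0833$, as it does for disjoint clusters. The theorem applies to the scores of any linear estimator under a null hypothesis that specifies $\beta$. For the mean of a complete configuration and large $G$, inverting the test gives
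$$\hat\beta\pm\frac1N\left(\frac{c\,(B+a\sum_n\hat u_n^2)}{1-c(4/G+a/N)}\right)^{1/2},$$
where $B$ is computed from $\hat u$. Under additive unit shocks, this interval is longer than the usual one by a factor $1+O_p(1/G)$. Under i.i.d. errors, its length has the order of the standard deviation of $\hat\beta$. No choice of $q$ gives $C_q$ both properties.

Our value of $a$ is about $3\times10^5$ at the 5% level, so Theorem 3.3 settles what is possible but is not a practical recommendation.

## 4 Large Samples and the Degrees of Freedom

### 4.1 Validity Without Normality

We now drop Assumption 2.1 and let $G\to\infty$ with $K$ fixed. The distribution may change with $G$, so the conclusions are uniform over the following class.

**Assumption 4.1.** The pairs $(x_n,u_n)$ are identically distributed with $E[x_nu_n]=0$. Two collections of observations are independent if no unit appears in both. For a constant $C$,
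$$\|x_n\|,|u_n|\le C,\qquad E[x_nx_n']\succeq I/C,\qquad E[x_nx_n'u_n^2]\succeq I/C,\qquad N\ge G^2/C .$$

Let $Y_n$ be the first entry of $E[x_nx_n']^{-1}x_nu_n$. Put $\sigma^2=\operatorname{Var}(\sum_nY_n)$ and $\omega^2=\sum_n\operatorname{Var}(Y_n)$. Nothing is assumed about the growth of $\sigma^2$.

**Theorem 4.1.** *Let Assumption 4.1 hold, with $q/\sqrt G\to\infty$ and $q/G\to0$. Then*
$$\frac{N^2\hat s^2}{\sigma^2+q\omega^2}\xrightarrow{p}1\qquad\text{and}\qquad\liminf_{G\to\infty}P(\beta_1\in C_q)\ge1-\alpha .$$
*If also $\sigma^2/(qG^2)\to\infty$, then $N\hat s/\sigma\xrightarrow{p}1$ and the coverage converges to $1-\alpha$.*

In dense configurations, Tabord-Meehan (2019) requires $\sigma^2\asymp NG^r$ with $r>1/2$. With $q=\lceil\sqrt G\log G\rceil$, the interval $C_q$ is asymptotically equivalent to his throughout that range. It remains valid for $r\le1/2$, including when $\hat\beta$ is not asymptotically normal.

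### 4.2 The Cost of Validity

Consider the mean of a complete configuration with $G=qk$ and $u_{gh}=a_g+a_h+\epsilon_{gh}$. The shocks are independent, with variances $\sigma_a^2$ and $\sigma_\epsilon^2$. Since $E\hat V=(\operatorname{Var}\xi_A-\operatorname{Var}S)/(q-1)$,
$$E\hat V=\frac{4\sigma_a^2}{G}+\frac{2\sigma_\epsilon^2}{G(G-1)}\cdot\frac{G+k-1}{k-1}.$$
The true variance is the same expression without the last factor. Table 1 is computed from these formulas.

| $G$ | 10 | 24 | 50 | 100 | 250 |
|---|---|---|---|---|---|
| $q$ | 5 | 8 | 10 | 20 | 25 |
| $\sigma_a=\sigma_\epsilon$ | 1.75 | 1.35 | 1.22 | 1.13 | 1.08 |
| $\sigma_a=0$ | 4.7 | 4.4 | 4.2 | 5.4 | 5.6 |

*Table 1: Root mean square length of the 95% interval $C_q$, relative to the interval that uses the true variance.*

With unit-level shocks the cost is moderate. The excess length is of order $1/q+q/G$, which is smallest for $q$ of order $\sqrt G$. With independent errors the interval is markedly conservative, and a small $q$ is better.

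## 5 Conclusion

Student's test can be averaged over overlapping splits of the data without losing its level. For dyadic data this gives a degrees of freedom correction with a finite-sample guarantee, and the same construction covers two-way clustering and finite-range serial dependence. The guarantee requires normal errors, and the interval is conservative when the dyads are close to independent or the configuration is sparse. The most useful next step would be to find the smallest weight $a$ in Theorem 3.3.

## A Appendix

We use two published results.

**Theorem A** (Bakirov and Székely, 2006; Ibragimov and Müller, 2010, Theorem 1). *For $q\ge2$ independent normal variables with a common mean and arbitrary positive variances, the two-sided Student test of nominal level $\alpha\le0.083$ has level at most $\alpha$.*

The rejection region is open, so zero variances are covered by taking limits.

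**Theorem B** (Janson, 1988, Theorem 2). *Let $N$ uniformly bounded variables have a dependency graph of degree at most $D$, and let their sum have variance $\sigma^2$. If $(N/D)^{1/\ell}D/\sigma\to0$ for some integer $\ell\ge3$, the standardized sum is asymptotically standard normal.*

### A.1 Quadratic Forms with One Positive Eigenvalue

Let $Z$ be a standard normal vector, and write $p(Q)=P(Z'QZ>0)$ for symmetric $Q$. Call $Q$ *Lorentzian* if it has exactly one positive eigenvalue $m$, counted with multiplicity. Write the other eigenvalues as $-m\lambda_i$, with $0\le\lambda_1\le\lambda_2\le\cdots$, and call $\lambda$ the *profile* of $Q$. Define
$$\mathcal E(\lambda)=\sum_i\frac{\lambda_i}{1+\lambda_i},\qquad \Pi(s)=\prod_i(1+s\lambda_i).$$
Craig's (1991) formula can be written as $P(\chi_1^2>x)=\pi^{-1}\int_1^\infty e^{-sx/2}s^{-1}(s-1)^{-1/2}\,ds$. It gives
$$p(Q)=p(\lambda):=\frac1\pi\int_1^\infty\frac{\Pi(s)^{-1/2}}{s\sqrt{s-1}}\,ds .\tag{2}$$
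Hence $p(\lambda)$ is convex and decreasing.

**Lemma A.1.** *Let $H\succeq0$ and $c>0$, and suppose that $Q=vv'/c-H$ has largest eigenvalue $1$. Then $v'(I+H)^{-1}v=c$, and for every concave $f$ on $[0,\infty)$,*
$$\sum_if(\lambda_i)\ge\operatorname{tr}f(H)-c^{-1}v'f(H)(I+H)^{-1}v .$$
*In particular, $\mathcal E(\lambda)\ge\operatorname{tr}H(I+H)^{-1}-1$.*

*Proof.* Put $w=(I+H)^{-1/2}v/\sqrt c$. The matrix
$$I-Q=(I+H)^{1/2}(I-ww')(I+H)^{1/2}$$
is singular, so $\|w\|=1$. It therefore has the same eigenvalues as $(I-ww')(I+H)(I-ww')$. Thus the $\lambda_i$ are the eigenvalues of the compression of $H$ to $w^\perp$. If $w_i$ are the corresponding orthonormal eigenvectors, Jensen's inequality gives $f(\lambda_i)=f(w_i'Hw_i)\ge w_i'f(H)w_i$. Summing gives $\operatorname{tr}f(H)-w'f(H)w$. For the last claim, take $f(x)=x/(1+x)<1$. ∎

**Lemma A.2.** *Let $Q$ and finitely many $Q_b$ be Lorentzian, with $Q\preceq\sum_bQ_b$. Then $p(Q)\le\max_bp(Q_b)$ under either of the following conditions:*

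1. *The profile of $Q$ satisfies $\mathcal E(\lambda)\ge2$.*
2. *For some $\nu$, the profile of every $Q_b$ has exactly $\nu$ nonzero entries, each at least $1$.*

*Proof.* Let $m_b$ and $\lambda^b$ be the positive eigenvalue and the profile of $Q_b$. By Ky Fan's inequality, the sum of the $j$ largest eigenvalues is monotone and subadditive. Hence, for any $d_0\ge d_1\ge\cdots\ge0$,
$$m\Big(d_0-\sum_{i\ge1}d_i\lambda_i\Big)\le\sum_bm_b\Big(d_0-\sum_{i\ge1}d_i\lambda_i^b\Big).\tag{3}$$

*Case 1.* At least three $\lambda_i$ are positive, so $\Pi(s)^{-1/2}=O(s^{-3/2})$. Write
$$\langle f\rangle=\frac1{2\pi}\int_1^\infty f(s)\,\Pi(s)^{-1/2}(s-1)^{-1/2}\,ds,\qquad \Lambda(s)=\sum_i\frac{\lambda_i}{1+s\lambda_i}.$$
For $i\ge1$, choose $d_i=-\partial p/\partial\lambda_i=\langle(1+s\lambda_i)^{-1}\rangle$. These numbers are nonincreasing in $i$ and at most $\langle1\rangle$. Choose $d_0=\sum_id_i\lambda_i=\langle\Lambda\rangle$.

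The function $2\sqrt{s-1}\,\Pi(s)^{-1/2}$ vanishes at $1$ and at $\infty$. Integrating its derivative gives $\langle(s-1)\Lambda\rangle=\langle1\rangle$. Also $s\Lambda(s)\ge\mathcal E(\lambda)\ge2$ for $s\ge1$. Therefore
$$d_0=\langle s\Lambda\rangle-\langle1\rangle\ge\langle1\rangle\ge d_1 ,$$
and (3) applies. Its left side is zero, so some $b$ satisfies $\sum_id_i\lambda_i^b\le\sum_id_i\lambda_i$. By convexity,
$$p(\lambda^b)\ge p(\lambda)-\sum_id_i(\lambda_i^b-\lambda_i)\ge p(\lambda).$$

*Case 2.* Rescale so that $\sum_b m_b=1$, and put $\bar\lambda=\sum_bm_b\lambda^b$. By convexity, $p(\bar\lambda)\le\max_bp(\lambda^b)$. Let $P_j$ and $\bar P_j$ be the partial sums of $\lambda$ and $\bar\lambda$. Taking each $d_i\in\{0,1\}$ in (3) gives $m\le1$ and $m(P_j-1)\ge\bar P_j-1$. Each $\bar P_j$ is either $0$ or at least $1$, so $P_j\ge\bar P_j$ for all $j$. Concavity and summation by parts give
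$$\sum_i\log\frac{1+s\bar\lambda_i}{1+s\lambda_i}\le\sum_i\frac{s(\bar\lambda_i-\lambda_i)}{1+s\lambda_i}\le0 .$$
By (2), $p(\lambda)\le p(\bar\lambda)$. ∎

For a matrix $L$ and $H\succeq0$, define
$$J(L,H)=\operatorname{tr}H(I+H)^{-1}-\operatorname{tr}L'(I+H)^{-1}L .$$
Say that $(L,H)$ is an *average of splits* if
$$L=\sum_\pi p_\pi\sum_{j=1}^qL_{\pi j},\qquad H=\sum_\pi p_\pi\sum_{j=1}^qL_{\pi j}L_{\pi j}',\qquad L_{\pi i}'L_{\pi j}=0\ \text{ for } i\ne j .$$
This property is preserved by the rescaling $(L,H)\mapsto(\gamma L,\gamma^2H)$.

**Lemma A.3.** *If $(L,H)$ is an average of splits and $H^+\succeq H$, then $J(L,H^+)\ge0$.*

*Proof.* For a single split, the column spaces of the $L_{\pi j}$ are orthogonal and invariant under $H$, so $J=0$. The function $J$ is increasing in $H$. It is also jointly concave, because $\operatorname{tr}(I+H)^{-1}$ and the matrix fractional function $\operatorname{tr}L'(I+H)^{-1}L$ are convex. ∎

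**Lemma A.4.** *Let $c>0$, $\kappa=(c+1)/(2c)$ and $f(x)=x/(1+\kappa x)$. If $\sum_if(\lambda_i)\ge c$, then $p(\lambda)\le P(\chi_1^2>c)$.*

*Proof.* Discard the zero entries, and shrink $\lambda$ until $\sum_if(\lambda_i)=c$. Put
$$n_i=\frac{c}{f(\lambda_i)}=\frac{c}{\lambda_i}+\frac{c+1}{2},$$
so that $\sum_i1/n_i=1$. The weighted arithmetic–geometric mean inequality gives $\Pi(s)^{-1/2}\le\sum_in_i^{-1}(1+s\lambda_i)^{-n_i/2}$. By (2),
$$p(\lambda)\le\sum_in_i^{-1}P(\chi_1^2>\lambda_i\chi^2_{n_i}),$$
with independent chi-square variables.

We bound each term with an inequality of Wallace (1959), whose proof is short. The variable $\log(1+\chi_1^2/\chi_n^2)$ has density proportional to $e^{-nx/2}(1-e^{-x})^{-1/2}$. The ratio of this to the density of $\chi_1^2/(n-\frac12)$ is proportional to $(x/\sinh(x/2))^{1/2}$, which is decreasing. Hence
$$P(\chi_1^2>\lambda_i\chi_{n_i}^2)\le P\big(\chi_1^2>(n_i-\tfrac12)\log(1+\lambda_i)\big).$$
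Finally, $n_i-\frac12=c(1/\lambda_i+\frac12)$ and $\log(1+\lambda_i)\ge(1/\lambda_i+\frac12)^{-1}$. ∎

### A.2 Proofs of the Results in Section 3

For Theorems 3.1 and 3.2, put $c=qt^2/(q-1+t^2)$. Student's test of a zero mean rejects exactly when $(\sum_j\xi_j)^2>c\sum_j\xi_j^2$.

At $\alpha=0.05$, the values of $t^2$ for $q=2,3,4,5,10$ exceed $161$, $18.5$, $10.1$, $7.7$ and $5.1$, and $t^2>3.84$ for every $q$. The inequality $c\ge3$ is equivalent to $t^2(q-3)\ge3(q-1)$. It follows that, for all $\alpha\le0.05$,
$$c\ge q-\tfrac12\ \text{ if } q\le3,\qquad c\ge3\ \text{ if } q\ge4 .\tag{4}$$

**Lemma A.5.** *Let $(L,H)$ be an average of splits. Write $L=(v,M)$, where $v$ is the first column and $M$ may be zero. Let $\tilde c=\max(c,4)$. If $H^*\succeq0$ and $H\preceq H^*+MM'/\tilde c$, then $p(vv'/c-H^*)\le\alpha$.*

*Proof.* Let $Q=vv'/c-H^*$. If $Q\preceq0$ there is nothing to prove. Otherwise $Q$ is Lorentzian, and we rescale so that its positive eigenvalue is $1$. With $L_\pi=\sum_jL_{\pi j}$, convexity of $L\mapsto LL'$ gives
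$$Q\preceq LL'/c-H\preceq\sum_\pi p_\pi\Big(L_\pi L_\pi'/c-\sum_jL_{\pi j}L_{\pi j}'\Big).$$
Separate the right side by columns. It is then a sum of matrices $Q_b$, each representing Student's test on $q$ independent centered normal variables. Theorem A gives $p(Q_b)\le\alpha$. Discard the $Q_b$ that are negative semidefinite. The rest are Lorentzian, so it remains to verify a condition of Lemma A.2.

*Suppose $q\le3$.* Each $Q_b$ has rank at most $q$, so its profile has at most $q-1$ nonzero entries. Lemmas A.1 and A.3, applied to that single split, give $\mathcal E(\lambda^b)\ge c-1\ge q-\frac32$. Each term of $\mathcal E$ is less than $1$. There are therefore exactly $q-1$ nonzero entries, and each contributes at least $\frac12$. This is condition 2.

*Suppose $q\ge4$.* Put
$$H^+=H^*+MM'/\tilde c,\qquad \Theta=(I+H^+)^{-1},\qquad \theta=\operatorname{tr}(M'\Theta M)/\tilde c .$$
Lemma A.3 gives $\operatorname{tr}(H^*\Theta)\ge v'\Theta v+(\tilde c-1)\theta$.

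The definition of $\theta$ implies $MM'/\tilde c\preceq\theta(I+H^+)$, and hence $\Theta\succeq(1-\theta)_+(I+H^*)^{-1}$. By Lemma A.1, $v'(I+H^*)^{-1}v=c$. Using (4),
$$\operatorname{tr}H^*(I+H^*)^{-1}\ge\operatorname{tr}(H^*\Theta)\ge(1-\theta)_+\,c+3\theta\ge3 .$$
Lemma A.1 now gives $\mathcal E(\lambda)\ge2$, which is condition 1. ∎

**Proof of Theorem 3.1.** Take $\mu=0$ and write $\xi_{\pi j}=L_{\pi j}'Z$. Then $v'Z=q\bar\xi$ and $Z'HZ=q(q-1)\hat\sigma^2+q\bar\xi^2$. Since $q/c-1=(q-1)/t^2$, the event $|\bar\xi|>t\hat\sigma$ equals $\{Z'(vv'/c-H)Z>0\}$. Apply Lemma A.5 with $M=0$ and $H^*=H$. ∎

**Proof of Theorem 3.2.** Condition on $X$, and assume $\zeta<1$. After a linear change of coordinates and a rescaling, $X'X=I$ and the parameter of interest is $\ell'\beta$ with $\|\ell\|=1$. Put $\delta=\hat\beta-\beta$ and $\eta=\zeta/(1-\zeta)$. Define a seminorm on $\mathbb R^N$ by
$$\|w\|_*^2=\ell'V(w)\ell+\eta\operatorname{tr}V(w).$$
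Then $\hat s^2=\|\hat u\|_*^2/(1-\zeta)$ and $\|X\delta\|_*^2\le(1+\eta)\rho\|\delta\|^2$. Since $u=\hat u+X\delta$ and $(1+\eta)\zeta=\eta$,
$$\|u\|_*^2\le\frac{\|\hat u\|_*^2}{1-\zeta}+\frac{\|X\delta\|_*^2}{\zeta}\le\hat s^2+\frac{\eta\|\delta\|^2}{\tilde t^{\,2}} .\tag{5}$$
If $\rho=0$, then $\eta=0$ and $\|u\|_*^2=\hat s^2$, and all terms containing $\eta$ are omitted.

Let $\pi=(A_1,\dots,A_q)$ be uniform over sequences of $q$ disjoint sets of $k$ units. For the array $x_nu_n$ we have $S=\delta$. By Assumption 2.1, the vectors $\xi_{A_1},\dots,\xi_{A_q}$ are independent. Write $u=\Sigma^{1/2}Z$, and define $L_{\pi j}$ by
$$L_{\pi j}'Z=\big(\ell'\xi_{A_j},\ \sqrt\eta\,\xi_{A_j}'\big)' .$$
Each $A_j$ is uniform over sets of size $k$. The resulting average of splits therefore has $v'Z=q\,\ell'\delta$, $M'Z=q\sqrt\eta\,\delta$ and
$$Z'HZ=q(q-1)\|u\|_*^2+q(\ell'\delta)^2+q\eta\|\delta\|^2 .$$

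Define $H^*$ by $Z'H^*Z=q(q-1)\hat s^2+q(\ell'\delta)^2$. Because $q/\tilde c-1=(q-1)/\tilde t^{\,2}$, inequality (5) says that $H\preceq H^*+MM'/\tilde c$. The event $|\ell'\delta|>t\hat s$ equals $\{Z'(vv'/c-H^*)Z>0\}$, so Lemma A.5 completes the proof. ∎

**Proof of Theorem 3.3.** Now $c>3$ is the constant in the theorem. Write $Y_{gh}=v_{gh}'Z$, so that vectors belonging to disjoint pairs are orthogonal. Put
$$v_g=\sum_hv_{gh},\quad v=\sum_{g<h}v_{gh},\quad H_1=\sum_gv_gv_g',\quad H_2=\sum_{g<h}v_{gh}v_{gh}',\quad H=H_1+aH_2 .$$
We may assume that $vv'/c-H$ has largest eigenvalue $1$. Define
$$m_\gamma=v'(I+\gamma H)^{-1}v,\qquad \Psi_\gamma=\operatorname{tr}H(I+\gamma H)^{-1},$$
$$\kappa=\frac{c+1}{2c},\qquad \theta=\frac2{c-1},\qquad \tau=(1-\theta)(1-\kappa)=\frac{c-3}{2c}<\frac12 .$$
The hypothesis reads $a\ge25c^2/\tau^3$. Lemma A.1 gives $m_1=c$, and hence $\gamma m_\gamma\le c$ for $\gamma\le1$.

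*Step 1: reduction.* For $f(x)=x/(1+\kappa x)$ we have
$$\frac{f(x)}{1+x}=\frac{1}{1-\kappa}\Big(\frac1{1+\kappa x}-\frac1{1+x}\Big).$$
Lemma A.1 therefore gives $\sum_if(\lambda_i)\ge\Psi_\kappa-\theta(m_\kappa-c)$. By Lemma A.4, it suffices to prove
$$\Psi_\kappa\ge\theta m_\kappa+(1-\theta)m_1 .\tag{6}$$
The right side is at most $c/\kappa<2c$, so we may assume $\Psi_\kappa<2c$. Put $\eta=\tau/3$, and let $\|H\|$ be the largest eigenvalue of $H$.

*Step 2: the case $\|H\|>\eta$.* Assign the units independently and uniformly to $q=a+1$ groups. Let $L_{\pi j}$ be $q$ times the sum of the $v_{gh}$ inside group $j$. Two pairs involving $i$ distinct units in total both lie in group $j$ with probability $q^{-i}$. The average of splits is therefore $(v,\ vv'/q+aH/q)$.

Rescale it by $\sqrt{\gamma q/a}$ and apply Lemma A.3. With $\Theta=(I+\gamma H+\gamma vv'/a)^{-1}$, this gives
$$\Psi_\gamma\ge\operatorname{tr}(H\Theta)\ge v'\Theta v=\frac{m_\gamma}{1+\gamma m_\gamma/a}.$$
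Thus $m_\gamma\le(1+c/a)\Psi_\gamma$ for $0<\gamma\le1$. The right side of (6) is then at most
$$\Psi_\kappa-(1-\theta)(\Psi_\kappa-\Psi_1)+2c^2/a .$$
Keeping only the largest eigenvalue of $H$,
$$(1-\theta)(\Psi_\kappa-\Psi_1)\ge\tau\Big(\frac{\eta}{1+\eta}\Big)^2\ge\frac{4\tau^3}{49}\ge\frac{2c^2}a .$$
This proves (6) in this case.

*Step 3: the case $\|H\|\le\eta$.* Here $\operatorname{tr}H\le(1+\eta)\Psi_\kappa\le3c$. Put $\omega^2=\operatorname{tr}H_2\le3c/a$. Orthogonality of disjoint pairs gives $\|v\|^2=\operatorname{tr}H_1-\omega^2\le\operatorname{tr}H-a\omega^2$. Moreover,
$$\Psi_\kappa\ge\operatorname{tr}H-\kappa\operatorname{tr}H^2,\qquad m_\gamma\le\|v\|^2-\frac{\gamma\,v'Hv}{1+\eta}\quad(\gamma\le1).$$
Since $\theta\kappa+1-\theta=\kappa+\tau\ge\kappa(1+\eta)^2$ and $\kappa<1$, inequality (6) follows once we show
$$\operatorname{tr}H^2\le(1+\eta)\,v'Hv+a\omega^2 .\tag{7}$$

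Let $\Gamma=(v_g'v_h)$ be the Gram matrix, and let $b=(v'v_g)_g$. Then
$$\operatorname{tr}H^2\le\|\Gamma\|_F^2+2a\operatorname{tr}(HH_2)\le\|\Gamma\|_F^2+2\eta a\omega^2,\qquad \|b\|^2\le v'Hv .$$
Let $U$ be the symmetric matrix with entries $\|v_{gh}\|$ and zero diagonal. Then $\|U\|_F^2=2\omega^2\le1$, and every $\|v_g\|$ and $U_{gh}$ is at most $1$. Orthogonality of disjoint pairs gives, for $g\ne h$,
$$\Gamma_{gh}=v_{gh}'v_h+(v_g-v_{gh})'v_{gh}+\sum_{i\ne g,h}v_{gi}'v_{hi},\qquad b_g-\Gamma_{gg}=\sum_{i\ne g}v_{gi}'(v_i-v_{gi}).$$
The first identity gives $|\Gamma_{gh}|\le3U_{gh}+(U^2)_{gh}$, so the off-diagonal part of $\Gamma$ has Frobenius norm at most $4\|U\|_F$. The second, with $\sum_i\|v_i\|^2\le3c$, shows that the vector $(b_g-\Gamma_{gg})_g$ has norm at most $(\sqrt{3c}+1)\|U\|_F$. Hence $\|\Gamma\|_F\le\|b\|+5\sqrt c\,\|U\|_F$, and
$$\operatorname{tr}H^2\le(1+\eta)\,v'Hv+\big[50c(1+1/\eta)+2\eta a\big]\omega^2 .$$
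The bracket is at most $175c/\tau+a/3$. This is at most $a$, because $a\ge300c/\tau$. This proves (7), and with it (1).

*Step 4: the converse.* Take $n$ disjoint stars with $M$ leaves each, and put $Y_{gh}=Z_j/M$ on star $j$. Then $S=\sum_jZ_j$, and the bracket in (1) equals $(1+(1+a)/M)\sum_jZ_j^2$. As $M\to\infty$, the probability in (1) tends to $P\big(T_{n-1}^2>(n-1)c/(n-c)\big)$.

Let $\phi$ be the normal density. The standard expansion
$$P(|T_\nu|>x)=P(\chi_1^2>x^2)+\phi(x)(x^3+x)/(2\nu)+O(\nu^{-2})$$
shows that this limit equals
$$P(\chi_1^2>c)+\frac{\phi(\sqrt c)\sqrt c\,(3-c)}{2n}+O(n^{-2}).$$
For $c<3$ and large $n$, it exceeds $P(\chi_1^2>c)$. ∎

### A.3 Proofs of the Results in Sections 2 and 4

**Proof of Proposition 2.1.** For $h\ge3$, let $u_{1h}=Z_1$ and $u_{2h}=Z_2$. Let $u_{12}=(2-G/2)(Z_1+Z_2)$, and set all other errors to zero. Errors on disjoint pairs are independent. For this array,
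$$S=G(Z_1+Z_2)/2,\qquad B=(G-2)^2(Z_1-Z_2)^2/2 .$$
The jackknife variance is $G(G-1)B/(N(G-2))^2$. The dyadic-robust variance, $(B-\sum_n\hat u_n^2)/N^2$, is smaller. The squared jackknife statistic equals
$$\frac{G}{2(G-1)}\Big(\frac{Z_1+Z_2}{Z_1-Z_2}\Big)^2,$$
and the ratio in parentheses is distributed as $T_1$. ∎

**Proof of Proposition 2.2.** It suffices to treat scalar arrays. Write
$$Y_{gh}=S/N_0+a_g+a_h+\epsilon_{gh},\qquad a_g=(S_g-2S/G)/(G-2).$$
Then $\sum_ga_g=0$, $\sum_h\epsilon_{gh}=0$ for each $g$, and $\sum_{g<h}\epsilon_{gh}^2=R$. With bars denoting means within $A$, we have $\xi_A-S=N_0(2\bar a_A+\bar\epsilon_A)$. The two terms are uncorrelated under $E_A$, because $\sum_{g<h}(a_g+a_h)\epsilon_{gh}=0$. The formula for sampling without replacement gives
$$E_A\bar a_A^2=\frac{G-k}{kG(G-1)}\cdot\frac{B}{(G-2)^2}.$$
The products of the $\epsilon$'s over ordered couples of equal, adjacent and disjoint pairs sum to $R$, $-2R$ and $R$, respectively. If $p_i$ is the probability that $i$ given units all lie in $A$, then
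$$\binom k2^2E_A\bar\epsilon_A^2=(p_2-2p_3+p_4)R=\frac{k(k-1)(G-k)(G-k-1)}{G(G-1)(G-2)(G-3)}\,R .$$
Substituting into the definition of $W$ gives the result. ∎

**Proof of Theorem 4.1.** Put $\Delta^2=\sigma^2+q\omega^2$. Since $\omega^2\asymp G^2$, we have $G^{5/2}=o(\Delta^2)$. By Proposition 2.2, $W=c_1B+c_2R$ with $c_1\to1$ and $c_2/q\to1$.

*The infeasible variance.* We have $E\sum_gS_g^2=\sigma^2+\omega^2$. As in the counting argument of Tabord-Meehan (2019), each nonzero covariance in $\operatorname{Var}(\sum_gS_g^2)$ involves at most five units, so this variance is $O(G^5)$. In the same way, $\operatorname{Var}(\sum_nY_n^2)=O(G^3)$. Since $B=\sum_gS_g^2-4S^2/G$ and $S=O_p(\sigma)$, it follows that $W(Y)/\Delta^2\xrightarrow{p}1$.

*Estimation error.* The functional $\sqrt W$ is a seminorm on scalar arrays, and it is bounded by a constant times $G^{3/2}$ times the largest absolute entry. By counting covariances, $X'X/N-E[x_nx_n']$ and $\hat\beta-\beta$ are $O_p(G^{-1/2})$. The first entry of $N(X'X)^{-1}x_n\hat u_n$ thus differs from $Y_n$ by $O_p(G^{-1/2})$, uniformly in $n$. Hence
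$$N\hat V_{11}^{1/2}=W(Y)^{1/2}+O_p(G),\qquad N(\hat\beta_1-\beta_1)=S+O_p(G),$$
and $G=o(\Delta)$. The same seminorm bound gives $\rho=O_p(1/G)$ and $N^2\operatorname{tr}\hat V=O_p(G^3)$. So $\zeta=O_p(G^{-1/2})$, and the second term in $N^2\hat s^2$ is $O_p(G^{5/2})$. This proves $N^2\hat s^2/\Delta^2\xrightarrow{p}1$, and also
$$(\hat\beta_1-\beta_1)/\hat s=S/\Delta+o_p(1).$$

*Coverage.* Pass to a subsequence along which $\sigma/\Delta\to\varsigma\in[0,1]$. If $\varsigma=0$, Chebyshev's inequality shows that the coverage tends to one. If $\varsigma>0$, then $G^{5/4}=o(\sigma)$. Theorem B with $D=2G$ and $\ell=5$ gives $S/\Delta\xrightarrow{d}N(0,\varsigma^2)$. Since $t$ converges to the normal quantile, the limiting coverage is at least $1-\alpha$. It equals $1-\alpha$ when $\varsigma=1$, which is the case if $\sigma^2/(qG^2)\to\infty$. ∎
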